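\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\DeclareMathOperator{\conv}{conv}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\newcommand{\faces}[1]{\sum_{\substack{\theta\preceq\Delta\\ \dim(\theta)=#1}}}
\newcommand{\nsum}{\sideset{}{'}\sum}

\begin{document}
\title[Stringy $E$-functions of lattice polytopes]
{Stringy $E$-functions of arbitrary lattice polytopes, the number 24, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a $d$-dimensional lattice polytope with the origin in its interior. We compute its stringy $E$-function from its facets and the lattice points of $\frac{d-1}{2}\Delta$, and we show that the factor $\frac{d-1}{2}$ is optimal. As a consequence, the identity of Batyrev and Schaller for the number $24$ extends from $3$-dimensional canonical Fano polytopes to all such $\Delta$. We apply the new identity to prove the inequalities $\delta_1\le16\delta_3+19$ and $\delta_2\le19\delta_3+16$, conjectured by Balletti and Kasprzyk for $3$-dimensional lattice polytopes with interior lattice points.
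\end{abstract}

\maketitle

\section*{Introduction}

Let $N$ and $M$ be dual lattices of rank $d\ge2$, and let $\Delta\subseteq N_\R$ be a $d$-dimensional lattice polytope whose interior $\Delta^\circ$ contains $0$. We write $\Delta^*=\{y\in M_\R\mid\langle y,x\rangle\ge-1\ \forall x\in\Delta\}$ for the \emph{dual polytope} and $\theta^*\preceq\Delta^*$ for the face dual to $\theta\preceq\Delta$. The \emph{normalized volume} $v(\theta)$ of a $k$-dimensional rational polytope $\theta$ is $k!$ times its volume with respect to the lattice vectors parallel to $\theta$. The \emph{lattice distance} $n_\theta$ of a proper face from the origin is defined by $v(\conv(0,\theta))=n_\theta\cdot v(\theta)$. We put
\[
\varphi_\Delta(x):=\min\{\lambda\ge0\mid x\in\lambda\Delta\},\qquad
E_\Delta(t):=(1-t)^d\sum_{n\in N}t^{\varphi_\Delta(n)} .
\]
If the vertices of $\Delta$ are primitive, then the cones over its faces define a toric Fano variety $X_\Delta$ with log-terminal singularities, and $E_\Delta(uv)$ is the stringy $E$-function $E_{\rm str}(X_\Delta;u,v)$ \cite{Bat98}. In general, $E_\Delta$ is the weighted $\delta$-polynomial of Stapledon \cite{Sta08}, or the geometric spectrum of Douai \cite{Dou18}.

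\smallskip
The polytope $\Delta$ is \emph{canonical Fano} if $\Delta^\circ\cap N=\{0\}$. For canonical Fano polytopes of dimension $3$, Batyrev and Schaller \cite{BS18} computed $E_\Delta$ by means of White's classification of empty tetrahedra and deduced that
\begin{equation}\tag{$\star$}\label{star}
24=v(\Delta)-\faces{2}\frac{1}{n_\theta}\cdot v(\theta)+\faces{1}v(\theta)\cdot v(\theta^*).
\end{equation}
Related identities are known for polygons with primitive vertices \cite{BS17,BHSW25} and for reflexive polytopes of higher dimension \cite{BS17,GHS17}. The stringy Libgober--Wood identity \cite{Bat00,BS17,Dou18} holds in all dimensions, but it involves all coefficients of $E_\Delta$.

\smallskip
We first remove every assumption on the interior lattice points and on the vertices.

\begin{introtheo}\label{A}
Let $\Delta\subseteq N_\R$ be a $3$-dimensional lattice polytope with $0\in\Delta^\circ$, and let $g:=|\Delta^\circ\cap N|$. Then
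\[
24\sum_{n\in\Delta\cap N}\bigl(1-\varphi_\Delta(n)\bigr)
=v(\Delta)-\faces{2}\frac{1}{n_\theta}\cdot v(\theta)+\faces{1}n_\theta\cdot v(\theta)\cdot v(\theta^*).
\]
This number lies between $24$ and $12(g+1)$. It equals $24$ if and only if $\Delta$ is a canonical Fano polytope.
\end{introtheo}

All edges of a canonical Fano polytope have $n_\theta=1$, so \eqref{star} is the case $g=1$. The assumption on the dimension can be removed as well. Put $x_+:=\max(x,0)$, $\rho:=\frac{d-1}{2}$, and
\[
w_d(x):=\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}(\rho-j-x)_+,\qquad
\varepsilon(r):=\begin{cases}1&\text{if }r\rho\in\Z,\\-\frac12&\text{otherwise.}\end{cases}
\]

\begin{introtheo}\label{B}
Let $\Delta\subseteq N_\R$ be a $d$-dimensional lattice polytope with $0\in\Delta^\circ$. Then
\[
24\sum_{n\in\rho\Delta\cap N}w_d(\varphi_\Delta(n))
=\rho\cdot v(\Delta)-\!\!\faces{d-1}\!\!\frac{\varepsilon(n_\theta)}{n_\theta}\cdot v(\theta)
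+\!\!\faces{d-2}\!\! n_\theta\cdot v(\theta)\cdot v(\theta^*).
\]
\end{introtheo}

Following the strategy of \cite{BS18}, we obtain this by inserting a formula for $E_\Delta$ into the stringy Libgober--Wood identity. For $\beta\in\Q$ and an integer $r\ge1$, let
\[
P_\beta:=(1-t)\bigl(t^\beta-t^{d-1-\beta}\bigr),\qquad
T_r:=\frac12\sum_{\alpha\in\frac1r\Z\cap[\rho,\rho+1)}t^\alpha+\frac12\sum_{\alpha\in\frac1r\Z\cap(\rho,\rho+1]}t^\alpha .
\]

\begin{introtheo}\label{C}
Let $\Delta\subseteq N_\R$ be a $d$-dimensional lattice polytope with $0\in\Delta^\circ$. Then
\[
E_\Delta(t)=\sum_{\substack{n\in N,\ j\ge0\\ \varphi_\Delta(n)+j<\rho}}(-1)^j\binom{d-1}{j}P_{\varphi_\Delta(n)+j}+\faces{d-1}v(\theta)\cdot T_{n_\theta}.
\]
\end{introtheo}

The proof uses no classification of simplices. The next statement shows that both formulas are optimal.

\begin{introtheo}\label{D}
Let $f:\Q_{\ge0}\to\R$ vanish at all $x\ge\rho$, and let $\gamma:\Z_{>0}\to\R$. If
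\[
\sum_{n\in N}f(\varphi_\Delta(n))+\faces{d-1}\gamma(n_\theta)\cdot v(\theta)=0
\]
for all $d$-dimensional lattice polytopes $\Delta$ with $0\in\Delta^\circ$, then $f=0$ and $\gamma=0$.
\end{introtheo}

Thus the weights of the lattice points and facets in Theorems \ref{B} and \ref{C} are unique, and no smaller dilate can replace $\rho\Delta$. In particular, for $d\ge4$ no formula of this shape uses only the lattice points of $\Delta$.

\smallskip
Our application concerns the Ehrhart $\delta$-vector of a $3$-dimensional lattice polytope, defined by $\sum_{k\ge0}|k\Delta\cap N|\,t^k=(1+\delta_1t+\delta_2t^2+\delta_3t^3)/(1-t)^4$. Here $\delta_3$ is the number of interior lattice points. Balletti and Kasprzyk \cite[Conjecture 6.1]{BK16} conjectured the two inequalities below for $\delta_3\ge1$. For $\delta_3\le2$ they follow from the classifications in \cite{Kas10,BK16}. We prove all remaining cases.

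\begin{introtheo}\label{E}
Let $\Delta$ be a $3$-dimensional lattice polytope with $\delta_3\ge3$. Then
\[
\delta_1\le16\,\delta_3+19\qquad\text{and}\qquad\delta_2\le19\,\delta_3+16 .
\]
\end{introtheo}

Both bounds are attained by the simplex $\conv(0,2e_1,3e_2,6(\delta_3+1)e_3)$ of Zaks, Perles, and Wills \cite{ZPW82}. Their sum is the inequality $v(\Delta)\le36(\delta_3+1)$, which was recently proved by Liu, Tang, Tao, and Zhang \cite{LTTZ26}.

\subsection*{Organisation of the paper.}
Section \ref{s1} contains the proof of Theorem \ref{C}.

In Section \ref{s2}, we derive Theorems \ref{A}, \ref{B}, and \ref{D}.

In Section \ref{s3}, we extend the formulas to non-toric varieties under a finiteness assumption, which cannot be omitted.

In Section \ref{s4}, we use Theorem \ref{B} for $d=2$ and $d=3$ to prove Theorem \ref{E}.

\section{Stringy $E$-functions of lattice polytopes}\label{s1}

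We need only two properties of $E_\Delta$.

\begin{dfn}
Let $(b_r)_{r\ge1}$ be rational numbers, almost all zero. A finite sum $E=\sum_\alpha\psi_\alpha t^\alpha$ with exponents $\alpha\in\Q\cap[0,d]$ is \emph{admissible with basket} $(b_r)$ if $\psi_\alpha=\psi_{d-\alpha}$ for all $\alpha$ and if its \emph{class sums} are
\[
\sum_{\alpha\in a+\Z}\psi_\alpha=\sum_{r:\ ra\in\Z}b_r\qquad(a\in\Q).
\]
\end{dfn}

Let $\Sigma$ be a unimodular fan refining the fan over the faces of $\Delta$. Let $u_i$ be its primitive ray generators and $a_i:=\varphi_\Delta(u_i)$. Summation over the relative interiors of the cones gives, for $s>0$,
\begin{equation}\label{Z}
Z(s):=\sum_{n\in N}e^{-s\varphi_\Delta(n)}=\sum_{\sigma\in\Sigma}\ \prod_{u_i\in\sigma}x_i,\qquad x_i:=\frac1{e^{sa_i}-1}.
\end{equation}
The right hand side continues $Z$ meromorphically. Finiteness and symmetry in the next statement are well known \cite{Bat98,Sta08,Dou18}.

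\begin{prop}\label{adm}
The function $E_\Delta$ is admissible, and $b_r$ is the sum of the volumes $v(\theta)$ of all facets with $n_\theta=r$.
\end{prop}

\begin{proof}
The substitution $s\mapsto-s$ replaces $x_i$ by $-1-x_i$. Since $\sum_{\sigma\supseteq\tau}(-1)^{\dim(\sigma)}=(-1)^d$ for each $\tau\in\Sigma$, we get $Z(-s)=(-1)^dZ(s)$. This means $E_\Delta(t)=t^dE_\Delta(1/t)$.

Now triangulate $\partial\Delta$ into lattice simplices. For the cone $\sigma$ over a simplex with vertices $\nu_i$, let $\square_\sigma:=\{\sum\lambda_i\nu_i\mid0<\lambda_i\le1\}$, and let $\square_{\{0\}}:=\{0\}$. Then
\[
E_\Delta(t)=\sum_\sigma(1-t)^{d-\dim(\sigma)}\sum_{n\in\square_\sigma\cap N}t^{\varphi_\Delta(n)}
\]
is a finite sum with exponents in $[0,d]$. Multiples of $1-t$ have vanishing class sums, so only cones $\sigma$ over $(d-1)$-simplices $S$ contribute to the class sums. Let $\theta$ be the facet containing $S$. The set $\square_\sigma\cap N$ represents the group $N/\sum\Z\nu_i$ of order $n_\theta v(S)$. The linear form $\varphi_\Delta|_\sigma$ maps this group onto $\frac1{n_\theta}\Z/\Z$. Hence each of these $n_\theta$ classes occurs $v(S)$ times.
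\end{proof}

\begin{lem}\label{fold}
Let $E$ be admissible with basket $(b_r)$, and let $E/(1-t)=\sum_{\beta\ge0}e_\beta t^\beta$. Then
\[
E=\sum_{\beta<\rho}e_\beta P_\beta+\sum_rb_rT_r .
\]
\end{lem}

\begin{proof}
Each $P_\beta$ with $0\le\beta<\rho$ is symmetric under $t^\alpha\mapsto t^{d-\alpha}$ and has vanishing class sums. In degrees $<\rho$ it agrees with $(1-t)t^\beta$. Each $T_r$ is symmetric and has no terms of degree $<\rho$. Its class sum at $a$ is $1$ if $ra\in\Z$ and $0$ otherwise.

So the difference of the two sides is symmetric, has vanishing class sums, and has no terms of degree $<\rho$. By symmetry, its exponents lie in $[\rho,\rho+1]$. The only congruent numbers in this interval are its endpoints, and their coefficients are equal. Hence the difference is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $c_\alpha$ be the number of $n\in N$ with $\varphi_\Delta(n)=\alpha$. For $E=E_\Delta$ we have
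\begin{equation}\label{ebeta}
e_\beta=\sum_{j\ge0}(-1)^j\binom{d-1}{j}c_{\beta-j}.
\end{equation}
The theorem now follows from Proposition \ref{adm} and Lemma \ref{fold}.
\end{proof}

For $d=3$, the first sum in Theorem \ref{C} is $\sum_{n\in\Delta^\circ\cap N}P_{\varphi_\Delta(n)}$. If $\Delta$ is canonical Fano, it equals $1-t-t^2+t^3$. The facet volumes add up to $2|\partial\Delta\cap N|-4$, so we recover the formula of \cite{BS18}.

\begin{ex}
The simplex $\Delta_1:=\conv(e_1,e_2,e_3,-e_1-e_2-4e_3)$ defines $\P(1,1,1,4)$. Its interior lattice points are $0$ and $-e_3$, with $\varphi_{\Delta_1}(-e_3)=\frac34$. Its facets have volume $1$ and lattice distances $1,1,1,4$. Therefore
\[
E_{\Delta_1}=P_0+P_{3/4}+3T_1+T_4=1+t^{3/4}+t+t^{3/2}+t^2+t^{9/4}+t^3 .
\]
\end{ex}

\section{The number 24 and lattice polytopes of arbitrary dimension}\label{s2}

For $E=\sum\psi_\alpha t^\alpha$, put $\mu(E):=\sum\psi_\alpha(\alpha-\frac d2)^2$. For polytopes with primitive vertices, the following stringy Libgober--Wood identity is \cite[Theorem 4.3]{BS17}. A version for simplicial lattice polytopes in terms of intersection numbers is in \cite{Dou18}. We include a proof that covers all $\Delta$.

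\begin{prop}\label{LW}
One has
\[
\mu(E_\Delta)=\frac d{12}\,v(\Delta)+\frac16\faces{d-2}n_\theta\cdot v(\theta)\cdot v(\theta^*).
\]
\end{prop}

\begin{proof}
Let $\Sigma(k)$ be the set of $k$-dimensional cones of $\Sigma$. Put $a_\sigma:=\prod_{u_i\in\sigma}a_i$, so that $v(\sigma\cap\Delta)=1/a_\sigma$. We rewrite \eqref{Z} in the variables
\[
y_i:=x_i+\frac12=\frac1{sa_i}\Bigl(1+\frac{s^2a_i^2}{12}+O(s^4)\Bigr).
\]
The coefficient of $\prod_{u_i\in\tau}y_i$ is $\sum_{\sigma\supseteq\tau}(-\frac12)^{\dim(\sigma)-\dim(\tau)}$. For $\tau$ of codimension $0$, $1$, and $2$, it equals $1$, $0$, and $1-m_\tau/4$, where $m_\tau$ is the number of maximal cones containing $\tau$. Thus $s^dZ(s)=v(\Delta)+\frac{K}{12}s^2+O(s^3)$ with
\[
K=\sum_{\sigma\in\Sigma(d)}\ \sum_{u_i\in\sigma}\frac{a_i^2}{a_\sigma}+\sum_{\tau\in\Sigma(d-2)}\frac{12-3m_\tau}{a_\tau}.
\]

A cone $\omega\in\Sigma(d-1)$ lies in two maximal cones. Their additional generators $u',u''$ satisfy a relation $u'+u''+\sum_{u_i\in\omega}c_{\omega,i}u_i=0$. For fixed $\tau\in\Sigma(d-2)$, the integers $c_{\omega,i}$ with $\omega=\tau+\R_{\ge0}u_i$ are the self-intersection numbers of the $m_\tau$ invariant curves on a smooth complete toric surface. By Noether's formula, their sum is $12-3m_\tau$ (see \cite{PRV00}). Hence
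\[
K=\sum_{\omega\in\Sigma(d-1)}\frac{j_\omega}{a_\omega},\qquad
j_\omega:=\varphi_\Delta(u')+\varphi_\Delta(u'')+\sum_{u_i\in\omega}c_{\omega,i}a_i .
\]
On the two maximal cones, $\varphi_\Delta$ equals $-m'$ and $-m''$ for vertices $m',m''$ of $\Delta^*$. So $j_\omega=\langle m'-m'',u''\rangle\ge0$. The form $m'-m''$ vanishes on $\omega$, and $u''$ completes the generators of $\omega$ to a basis of $N$. Therefore $j_\omega$ is the lattice length of $[m',m'']$. It equals $v(\theta^*)$ if $\omega$ lies in the cone over a $(d-2)$-face $\theta$, and it is zero otherwise. The numbers $1/a_\omega$ belonging to $\theta$ add up to $v(\conv(0,\theta))=n_\theta v(\theta)$. So $K$ is the sum in the statement. Finally, compare the coefficients of $s^2$ in
\[
\sum_\alpha\psi_\alpha e^{-s(\alpha-d/2)}=\bigl(2\sinh\tfrac s2\bigr)^dZ(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
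We have $\mu(P_\beta)=2(\beta-\frac d2)^2-2(\beta+1-\frac d2)^2=4(\rho-\beta)$. The number $\mu(T_r)/r$ is the approximation of $\int_{-1/2}^{1/2}x^2dx$ with $r$ equal steps by the trapezoid rule if $r\rho\in\Z$, and by the midpoint rule otherwise. Thus $\mu(T_r)=\frac r{12}+\frac{\varepsilon(r)}{6r}$. Since $E(1)=\sum rb_r$, Lemma \ref{fold} gives
\begin{equation}\label{mu}
6\mu(E)=24\sum_{\beta<\rho}e_\beta(\rho-\beta)+\frac12E(1)+\sum_r\frac{\varepsilon(r)}r\,b_r
\end{equation}
for every admissible $E$. For $E=E_\Delta$ we have $E(1)=v(\Delta)$, and by \eqref{ebeta} the first sum is $\sum_nw_d(\varphi_\Delta(n))$. Comparison with Proposition \ref{LW} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The identity is Theorem \ref{B} for $d=3$. On its left hand side, the origin contributes $24$, and every other interior lattice point contributes a positive number. If a primitive vector $u$ has exactly $j$ positive multiples in $\Delta^\circ$, then $\varphi_\Delta(u)\ge\frac1{j+1}$. So the values of $1-\varphi_\Delta$ at these multiples add up to at most $j/2$. Summation over $u$ gives
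\begin{equation}\label{ray}
\sum_{n\in\Delta\cap N}\bigl(1-\varphi_\Delta(n)\bigr)\le1+\frac{g-1}2=\frac{g+1}2,
\end{equation}
which is the upper bound.
\end{proof}

The proof of \eqref{ray} applies to every convex body with the origin in its interior.

\begin{ex}
For $\Delta_1$, Theorem \ref{A} reads $24\cdot\frac54=7-\frac{13}4+\frac{105}4$. The simplex
\[
\Delta_2:=\conv(e_1+e_3,\ e_2+e_3,\ -e_1-e_2+e_3,\ -ge_3)
\]
has $g$ interior lattice points. The three facets and the three edges through $-ge_3$ have lattice distance $g$, and the identity reads
\[
12(g+1)=(3g+3)-\Bigl(3+\frac3g\Bigr)+\Bigl(3\cdot\frac{g+1}g+3\cdot g\cdot\frac{3(g+1)}g\Bigr).
\]
So the upper bound in Theorem \ref{A} is attained for every $g$.
\end{ex}

\begin{ex}
For a reflexive polytope of dimension $4$, Theorem \ref{B} becomes the identity $12|\partial\Delta\cap N|=2v(\Delta)+\sum_{\dim(\theta)=2}v(\theta)v(\theta^*)$ of \cite{BS17}. The simplex $\Delta_3$ defining $\P(1,1,1,1,3)$ is canonical Fano, but not reflexive. It has five lattice points with $\varphi_{\Delta_3}=1$, and $\frac32\Delta_3$ has one more nonzero lattice point, with $\varphi_{\Delta_3}=\frac43$. Since $w_4(0)=0$, we get $24\cdot(\frac52+\frac16)=\frac{21}2+\frac{13}6+\frac{154}3$.
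\end{ex}

Let $(\!(x)\!):=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $(\!(x)\!):=0$ for $x\in\Z$. The functions $k\mapsto(\!(ka/b)\!)$ with $a\in\Z$ span the space of odd functions on $\Z/b\Z$. This is the main step in the proof of the terminal lemma (\cite[\S1]{MS84}, \cite[Appendix to \S5]{Rei87}).

\begin{proof}[Proof of Theorem \ref{D}]
First let $d=2$. Two reflexive polygons of different volumes show that $f(0)=0$. For positive integers $a,b$, put
\[
\lambda_b:=\gamma(b)+\sum_{k=1}^{b-1}\frac kb\,f(k/b),\qquad
S(a,b):=a\lambda_b-\sum_{k=1}^{b-1}f(k/b)\,(\!(ka/b)\!).
\]
Consider the rectangle $[-a,a]\times[-b,b]$. The cone over its upper edge contains $2ka/b-2(\!(ka/b)\!)$ lattice points of height $k>0$, if points on its boundary count $\frac12$. So the assumption gives $S(a,b)+S(b,a)=0$. Taking $a=b$, we get $\lambda_b=0$. Thus $S(a,b)$ depends only on $a$ modulo $b$ and vanishes if $b$ divides $a$. The Euclidean algorithm now gives $S=0$. Hence $k\mapsto f(k/b)$ is orthogonal to all odd functions on $\Z/b\Z$, i.e., $f(k/b)=f(1-k/b)$. One of these two values is zero by assumption. So $f=0$ and $\gamma(b)=\lambda_b=0$.

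For general $d$, the theorem says that the vectors $\bigl((c_\alpha)_{\alpha<\rho},(b_r)\bigr)$ of all $\Delta$ span the space of finitely supported vectors. The substitution \eqref{ebeta} is unitriangular. The $P_\beta$ with $0\le\beta<\rho$ and the $T_r$ are linearly independent, as their class sums and lowest terms show. So the theorem is equivalent to the statement that the linear span $V_d$ of all $E_\Delta$ contains all $T_r$ and all $P_\beta=-P_{d-1-\beta}$ with $0\le\beta\le d-1$.

We prove this by induction and indicate the dimension by an upper index. The free sums of $\Delta$ with the segments $[-1,1]$ and $[-1,2]$ have the $E$-functions $(1+t)E_\Delta$ and $(1+t^{1/2}+t)E_\Delta$. Hence $V_{d+1}$ contains
\[
t^{1/2}P^{(d)}_\beta=P^{(d+1)}_{\beta+1/2}\qquad\text{and}\qquad(1+t)P^{(d)}_\beta=P^{(d+1)}_\beta+P^{(d+1)}_{\beta+1}
\]
for $0\le\beta\le d-1$, and therefore all $P_\beta^{(d+1)}$ with $0\le\beta\le d$. Every facet of the polytope $\conv(\pm re_1,\pm e_2,\dots,\pm e_{d+1})$ has lattice distance $r$. By Theorem \ref{C}, the space $V_{d+1}$ also contains $T_r^{(d+1)}$.
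\end{proof}

\section{The number 24 and log-terminal varieties}\label{s3}

Let $X$ be a $d$-dimensional complex projective variety with log-terminal singularities. Choose a log resolution $\pi:Y\to X$ and write $K_Y=\pi^*K_X+\sum(a_i-1)D_i$. For a set $J$ of indices, let $D_J:=\bigcap_{j\in J}D_j$, with $D_\emptyset:=Y$, and let $D_J^\circ:=D_J\setminus\bigcup_{i\notin J}D_i$. By \cite{Bat98}, the function $E(t):=E_{\rm str}(X;t,1)$ is
\begin{equation}\label{Estr}
E(t)=\sum_JE(D_J^\circ;t,1)\prod_{j\in J}\frac{t-1}{t^{a_j}-1}=\sum_JE(D_J;t,1)\prod_{j\in J}\frac{t^{a_j}-t}{1-t^{a_j}},
\end{equation}
and it satisfies $E(t)=t^dE(1/t)$. The stringy Libgober--Wood identity \cite[Theorem 3.8]{Bat00} states that
\[
E''(1)=\frac{3d^2-5d}{12}E(1)+\frac16\,c_1(X).c_{d-1}^{\rm str}(X).
\]
Let $r_J$ be the least common denominator of the $a_j$ with $j\in J$. Writing $e$ for the Euler number, we put
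\[
b_r(X):=\frac1r\sum_{J:\ r_J=r}e(D_J^\circ)\prod_{j\in J}\frac1{a_j}.
\]

\begin{theo}\label{klt}
Assume that $E(t)$ is a finite linear combination of rational powers of $t$. Then $E$ is admissible with basket $(b_r(X))$, so Lemma \ref{fold} applies to it, and
\[
24\sum_{\beta<\rho}e_\beta(\rho-\beta)=c_1(X).c_{d-1}^{\rm str}(X)+\sum_rb_r(X)\Bigl(\rho r-\frac{\varepsilon(r)}r\Bigr).
\]
For $d=3$, this is the identity
\[
24\sum_J\chi(\mathcal O_{D_J})\sum_{k\in\Z_{>0}^J}\Bigl(1-\sum_{j\in J}k_ja_j\Bigr)_+=c_1(X).c_2^{\rm str}(X)+\sum_rb_r(X)\Bigl(r-\frac1r\Bigr).
\]
\end{theo}

\begin{proof}
The function $E$ is symmetric and bounded near $t=0$, so its exponents lie in $[0,d]$. Put $t^\alpha=e^{2\pi is\alpha}$ in the first sum of \eqref{Estr} and let $s$ tend to an integer $k$. The factor $(t-1)/(t^a-1)$ tends to $1/a$ if $ka\in\Z$ and to $0$ otherwise. Hence $\sum\psi_\alpha e^{2\pi ik\alpha}=\sum_{r\mid k}rb_r(X)$, and finite Fourier inversion gives the required class sums.

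By symmetry, the stringy Libgober--Wood identity says $6\mu(E)=\frac d2E(1)+c_1(X).c_{d-1}^{\rm str}(X)$. Together with \eqref{mu}, this is the first identity. For $d=3$, we only need $E$ in degrees $<1$. There the second sum of \eqref{Estr} agrees with $\sum_J\chi(\mathcal O_{D_J})\prod_{j\in J}\sum_{k\ge1}t^{ka_j}$.
\end{proof}

The assumption holds for all varieties with quotient singularities, by the McKay correspondence \cite{Yas06}. For a terminal threefold, Kawamata and Reid proved $24\chi(\mathcal O_X)=-\pi^*K_X.c_2(Y)+\sum(r-\frac1r)$, where the sum runs over Reid's basket \cite{Kaw86,Rei87}. Theorem \ref{klt} is an analogue of this formula in which non-canonical singularities are allowed.

\begin{ex}
The assumption cannot be omitted. Let $X$ be a threefold whose only singularity is the terminal point $\{xy+z^2+w^2=0\}/\frac12(1,1,1,0)$. Blow up the double point, take the quotient, and blow up the resulting conic of $A_1$-singularities. We get a plane with $a_1=2$ and a rational ruled surface with $a_2=\frac32$, meeting in a smooth rational curve. So $b_2(X)=\frac12(\frac43+\frac23)=1$. On the other hand, $c_1(X).c_2^{\rm str}(X)=-\pi^*K_X.c_2(Y)$, and Reid's basket consists of two points of index $2$. Hence the identity of Theorem \ref{klt} fails for $X$.
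\end{ex}

\section{Ehrhart $\delta$-vectors of 3-dimensional lattice polytopes}\label{s4}

In this section, $\Delta$ has dimension $3$, the set $I:=\Delta^\circ\cap N$ has $g\ge3$ elements, and $G:=g+1$. The letter $\theta$ denotes a facet. We regard the lattice distance from $\theta$ as an affine function $n_\theta(x)$ which is positive on $\Delta^\circ$. Then
\begin{equation}\label{vol}
v(\Delta)=\sum_\theta v(\theta)\,n_\theta(x)\qquad\text{for all }x\in N_\R,
\end{equation}
and the same formula holds for polygons. Put
\[
A:=\sum_\theta v(\theta)=2|\partial\Delta\cap N|-4,\qquad W:=v(\Delta)-\tfrac12A .
\]
By Ehrhart reciprocity, $\delta_2=|(2\Delta)^\circ\cap N|-4g$. Moreover, $\delta_1=|\Delta\cap N|-4$ and $1+\delta_1+\delta_2+\delta_3=v(\Delta)$, so $\delta_1=\frac12A+g-2$ and $\delta_2=W-2g+1$. Since $\frac12A$ and $W$ are integers, Theorem \ref{E} is equivalent to each of the following statements:
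\begin{gather}
|\Delta\cap N|\le16g+23\quad\text{and}\quad|(2\Delta)^\circ\cap N|\le23g+16,\label{count}\\
A<30G+14\quad\text{and}\quad W<21G-5.\label{goal}
\end{gather}
As $G\ge4$, the last inequality follows from $W<20G-1$.

We shall average Theorem \ref{A} over several choices of the origin. Given nonnegative \emph{weights} on $I$ with sum $1$ and a positive function $f$ on $I$, let $m(f)$ and $k(f)$ be the weighted means of $f$ and $1/f$. Put $m_\theta:=m(n_\theta)$ and $k_\theta:=k(n_\theta)$. By \eqref{vol}, we have $W=\sum v(\theta)(m_\theta-\frac12)$. We often use the implication
\begin{equation}\label{third}
m\ge\tfrac43,\ \ k\le\tfrac56\quad\Longrightarrow\quad1\le2(m-k),\quad m-\tfrac12\le\tfrac53(m-k).
\end{equation}
We call a facet \emph{close} if $n_\theta=1$ on all of $I$. Let $B$ be the sum of the volumes of the close facets. The symbol $\sum'$ denotes a sum over the other facets.

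\begin{lem}\label{avg}
{\rm(a)} For all weights, $\sum v(\theta)(m_\theta-k_\theta)<12G$.

{\rm(b)} Let $\theta_0$ be a facet with $n_{\theta_0}\le c$ on $I$. Put $l_\theta:=v(\theta\cap\theta_0)$ if $\theta\cap\theta_0$ is an edge, and $l_\theta:=0$ otherwise. Then $l_\theta\le v(\theta)$, $\sum l_\theta\ge3$, and
\[
\sum_\theta v(\theta)(m_\theta-k_\theta)+\frac1c\sum_\theta l_\theta k_\theta<12G .
\]

{\rm(c)} Theorem \ref{E} holds if $v(\Delta)\le110$. It also holds if $\Delta$ lies in a lattice translate of $5T$ for a lattice simplex $T$ with $v(T)=1$.
\end{lem}

\begin{proof}
Apply Theorem \ref{A} to $\Delta-p$ for $p\in I$. By \eqref{vol}, the first two terms on the right hand side give $\sum v(\theta)(n_\theta(p)-1/n_\theta(p))$. Every edge contributes a positive number. The edge dual to $\theta\cap\theta_0$ becomes a lattice segment after multiplication by $n_\theta(p)n_{\theta_0}(p)$, so $\theta\cap\theta_0$ contributes at least $l_\theta/(c\,n_\theta(p))$. Averaging over $p$ proves (a) and the last inequality in (b). The other two inequalities in (b) hold because facets are lattice polygons.

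By (a), we have $v(\Delta)-A<12G$. If $v(\Delta)\le110$, then $A\le110$ and $W<55+6G\le21G-5$. The simplex $5T$ has $56$ lattice points and $10T$ has $84$ interior lattice points, which gives \eqref{count}.
\end{proof}

\begin{lem}\label{width}
Let $z\in M$ be primitive, with $|z|\le1$ on $\Delta$. Let $R:=\Delta\cap\{z=0\}$, so that $\Pi:=2R$ is a lattice polygon. Put $b:=|\partial\Pi\cap N|$ and $b_0:=|\partial R\cap N|$. Then
\[
v(\Delta)\le2v(\Pi),\qquad A\le v(\Pi)+b+2b_0,\qquad W\le\tfrac32v(\Pi)-\tfrac12b-b_0 .
\]
\end{lem}

\begin{proof}
Translate the faces $\Delta\cap\{z=\pm1\}$ by opposite lattice vectors to polytopes $F_\pm$ in $\{z=0\}$. Then $F:=F_++F_-\subseteq\Pi$. Let $a(\cdot)$ denote the area, $a(\cdot,\cdot)$ the mixed area, and $p(\cdot)$ the lattice perimeter, which for a segment is twice its length. Put $a_0:=a(F_+)+a(F_-)$, so that $a_0\le a(F)\le a(\Pi)$.

The slices of $\Delta$ are translates of $(1-t)R+tF_\pm$ with $0\le t\le1$. Integration gives
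\[
v(\Delta)=2a_0+2a(F,R)+4a(R)\le2a_0+v(\Pi),
\]
which implies the first inequality. Pick's formula for $F_\pm$ gives $\frac12A=a_0+\frac12p(F)+b_0$. The other two inequalities therefore follow from
\[
a(F)\pm\tfrac12p(F)\le a(\Pi)\pm\tfrac12p(\Pi).
\]
By Pick's formula, this compares the numbers of lattice points, respectively of interior lattice points, of $F\subseteq\Pi$. If $\dim(F)<2$, the inequality with the minus sign holds because its left side is $\le0$ and its right side is $\ge0$.
\end{proof}

The next three propositions together prove Theorem \ref{E}.

\begin{prop}
Theorem \ref{E} holds if $\dim(\conv(I))=3$.
\end{prop}

\begin{proof}
Here $G\ge5$. It suffices to find weights with $m_\theta\ge\frac43$ and $k_\theta\le\frac56$ for all $\theta$. Indeed, \eqref{third} and Lemma \ref{avg}(a) then give $A<24G$ and $W<20G\le21G-5$.

Choose a tetrahedron $T$ whose only lattice points are its vertices $p_1,\dots,p_4\in I$. Its facets have volume $1$. So if $n_\theta=1$ at three of the $p_i$, then $n_\theta=1+v(T)$ at the fourth. If $v(T)\ge2$, equal weights on $p_1,\dots,p_4$ are as required.

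Let $v(T)=1$, and let $x_1,\dots,x_4$ be the barycentric coordinates of $T$. If each $1+x_i$ is one of the $n_\theta$, then $\Delta$ lies in a lattice translate of $5T$, and Lemma \ref{avg}(c) applies. Otherwise, say $1+x_4$ is none of the $n_\theta$. Then equal weights on $p_1,p_2,p_3$ are as required.
\end{proof}

\begin{prop}
Theorem \ref{E} holds if $\dim(\conv(I))=2$.
\end{prop}

\begin{proof}
We may assume that $v(\Delta)>110$ and $0\in I\subseteq H:=\{z=0\}$ with $z\in M$ primitive. Choose $p_1,p_2,p_3\in I$ spanning a triangle of volume $1$, with barycentric coordinates $x_1,x_2,x_3$ on $H$. Let $f\not\equiv1$ be an integral affine function on $H$ which is positive on $I$. We use two systems of weights on $p_1,p_2,p_3$, and write $m=m(f)$, $k=k(f)$.

For the \emph{equal weights} $(\frac13,\frac13,\frac13)$, we have $m\ge\frac43$ and $k\le\frac56$. For the \emph{unequal weights} $(\frac38,\frac38,\frac14)$, assume $f\ne1+x_3$. Then either $f\ge2$ at $p_1$ or $p_2$, so that $m\ge\frac{11}8$ and $k\le\frac{13}{16}$, or $f(p_3)\ge3$, so that $m\ge\frac32$ and $k\le\frac56$. In both cases,
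\begin{equation}\label{uneq}
\tfrac{25}{24}m-\tfrac12\le\tfrac53(m-k)\qquad\text{and}\qquad2m+2\le5\bigl(m-\tfrac k2\bigr).
\end{equation}
If all three functions $1+x_i$ are positive on $I$, then $g=3$. We call $\Delta$ \emph{special} if there are facets $\theta_1,\theta_2,\theta_3$ with $n_{\theta_i}|_H=1+x_i$. If $\Delta$ is not special, we can number the $p_i$ so that \eqref{uneq} holds for all facets that are not close.

\smallskip
\emph{Case 1: $|z|\le1$ on $\Delta$.} We use the notation of Lemma \ref{width}. For an edge $e$ of $\Pi$ and $p\in I$, let $2f_e(p)$ be the lattice distance from $2p$ to $e$. Its parity is independent of $p$, and we call $e$ even or odd accordingly. Apply Theorem \ref{B} to the polygon $\Pi-2p$. The left hand side is $12\sum_n(1-\varphi_{R-p}(n))_+$, which is at most $6G$ by \eqref{ray}. With $m_e:=m(f_e)$ and $k_e:=k(f_e)$, averaging gives
\[
\sum_{e\text{ even}}v(e)\bigl(m_e-\tfrac12k_e\bigr)+\sum_{e\text{ odd}}v(e)\,m_e<6G .
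\]
A primitive segment of $\partial\Pi$ has one endpoint in $2N$ if it lies on an even edge, and none otherwise. So $2b_0=\sum_{e\text{ even}}v(e)$, and Lemma \ref{width} yields
\begin{align*}
A&\le\sum_{e\text{ even}}v(e)(2m_e+2)+\sum_{e\text{ odd}}v(e)(2m_e+1),\\
W&\le\sum_{e\text{ even}}v(e)(3m_e-1)+\sum_{e\text{ odd}}v(e)\cdot3m_e .
\end{align*}
For odd $e$, we have $2m_e+1\le4m_e$. For even $e$, the function $f_e$ is integral and not constant. With equal weights, it satisfies $3m_e-1\le\frac{36}{11}(m_e-\frac12k_e)$ and $2m_e+2\le\frac{56}{11}(m_e-\frac12k_e)$. Thus $W<\frac{216}{11}G<21G-5$ and $A<\frac{336}{11}G$. This proves \eqref{goal} if $g=3$. If $g\ge4$, we may assume that $1+x_3$ is not positive on $I$. Then \eqref{uneq} applies to all even edges and gives $A<30G$.

\smallskip
\emph{Case 2: no facet is close.} Equal weights give $A<24G$. If $\Delta$ is not special, then \eqref{uneq} and Lemma \ref{avg}(a) give $W+\frac1{24}v(\Delta)<20G$, which suffices. If $\Delta$ is special, use Lemma \ref{avg}(b) with equal weights, $\theta_0=\theta_1$, and $c=2$. By \eqref{third} and $v(\theta)\ge l_\theta$,
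\[
20G-W>\sum_\theta l_\theta\Bigl(\tfrac53(m_\theta-k_\theta)-\bigl(m_\theta-\tfrac12\bigr)+\tfrac56k_\theta\Bigr)\ge3\cdot\tfrac{25}{36}>1 .
\]

\smallskip
\emph{Case 3: neither of the above holds.} Close facets lie in the planes $z=\pm1$. So, up to the sign of $z$, there is a unique close facet $\theta_0\subseteq\{z=-1\}$, and $\Delta$ has a vertex $y$ with $z(y)\ge2$. Use Lemma \ref{avg}(b) with $c=1$. Put $r_\theta:=v(\theta)-l_\theta$, $l:=\sum l_\theta$, and $L:=\sum l_\theta m_\theta$. Then
\begin{equation}\label{L}
L+\nsum r_\theta(m_\theta-k_\theta)<12G .
\end{equation}
Let $\bar p$ be the weighted mean of the $p_i$. The point $x:=\bar p+(\bar p-y)/z(y)$ lies in the plane of $\theta_0$ and satisfies $n_\theta(x)\le\frac32m_\theta$. If $l_\theta>0$, then on this plane $n_\theta$ is a positive integer multiple of the lattice distance from the edge $\theta\cap\theta_0$. Applying \eqref{vol} to $\theta_0$ at $x$ and to $\Delta$ at $y$, we get
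\begin{equation}\label{BL}
B\le\tfrac32L\qquad\text{and}\qquad2B\le v(\Delta)-B=\nsum v(\theta)m_\theta .
\end{equation}
With equal weights, we have $l\le\frac34L$. So \eqref{third}, \eqref{L}, and \eqref{BL} give
\[
A=B+l+\nsum r_\theta\le\tfrac94L+2\nsum r_\theta(m_\theta-k_\theta)<27G .
\]

If $\Delta$ is not special, take unequal weights. By \eqref{BL}, we have $\frac12B\le\frac58L+\frac1{24}\sum'v(\theta)m_\theta$. Together with \eqref{uneq} and \eqref{L}, this yields
\[
W=\tfrac12B+\nsum v(\theta)\bigl(m_\theta-\tfrac12\bigr)\le\tfrac53L-\tfrac12l+\nsum r_\theta\bigl(\tfrac{25}{24}m_\theta-\tfrac12\bigr)<20G-\tfrac32 .
\]

If $\Delta$ is special, then $n_{\theta_1},n_{\theta_2},z$ are affine lattice coordinates, and $n_{\theta_1}+n_{\theta_2}+n_{\theta_3}=4+\nu z$ for an integer $\nu$. Evaluation at $y$ shows $\nu\ge-2$. If $\nu=-2$, the four facets $\theta_0,\dots,\theta_3$ confine $\Delta$ to a simplex of volume $36\cdot3=108$. If $\nu=-1$, they confine it to a lattice translate of $5T$ with $v(T)=1$. In both cases Lemma \ref{avg}(c) applies. If $\nu\ge0$, then $\theta_0$ lies in the $(4-\nu)$-fold dilate of a unimodular triangle. So it has at most three interior lattice points, and Pick's formula gives $B\le l+4$. With equal weights, we conclude that
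\[
W<\tfrac12B+L-\tfrac12l+\tfrac53(12G-L)\le20G+\tfrac1{18}B-\tfrac12l<20G-1.\qedhere
\]
\end{proof}

\begin{prop}
Theorem \ref{E} holds if $\dim(\conv(I))=1$.
\end{prop}

\begin{proof}
We may assume $N=\Z^2\times\Z$ and $I=\{0\}\times\{1,\dots,g\}$. Write
\[
\Delta=\{(q,t)\mid q\in Q,\ f_-(q)\le t\le f_+(q)\}
\]
with a lattice polygon $Q$. The function $h:=f_+-f_-$ is concave and nonnegative, and $h(0)>g-1\ge2$. If $q\ne0$ is an interior lattice point of $Q$, then the open fibre over $q$ contains no lattice point. Therefore $h(q)\le1$, and by concavity $2q\notin Q$.

\smallskip
\emph{Case 1: $0$ is the only interior lattice point of $Q$.} Then $Q$ is reflexive. Passing to the convex hull of $\Delta$ and $\{0\}\times[0,G]$ does not change $I$. By \eqref{count}, we may therefore assume $f_-(0)=0$ and $f_+(0)=G$. Choose affine functions $\ell_-\le f_-$ and $\ell_+\ge f_+$ with equality at $0$, and write $\ell_+-\ell_-=Gz$. Then $z\ge0$ on $Q$ and $z(0)=1$. Let $b$ be the number of boundary lattice points of $Q$, and let $s$ be the sum of the values of $z$ at them. By Lemma \ref{refl} below,
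\[
|\Delta\cap N|\le\sum_{q\in Q\cap\Z^2}\bigl(Gz(q)+1\bigr)=g(s+1)+s+b+2\le16g+23 .
\]

Suppose first that $s+b\le20$. For an affine function on a unimodular triangle, six times the integral is the sum of the values at the vertices. Hence $6\int_Qz=b+2s$. Each of the nonnegative functions $\eta=|\ell_\pm-f_\pm|$ is affine on the triangles of some unimodular triangulation of $Q$, so $6\int_Q\eta\ge\sum_{q\in\partial Q\cap\Z^2}\eta(q)$. The close facets are the vertical ones, so $B=2\sum_{q\in\partial Q\cap\Z^2}h(q)$. Therefore
\[
v(\Delta)=6\int_Qh\le G(b+2s)-\sum_{q\in\partial Q\cap\Z^2}\bigl(Gz(q)-h(q)\bigr)=G(s+b)+\tfrac12B .
\]
The graphs of $f_+$ and $f_-$ each contain a lattice point over $0$, so each consists of at least three lattice triangles. Thus $A\ge B+6$ and $W\le20G-3$.

If $s+b>20$, then Lemma \ref{refl} allows us to assume $Q=\conv(e_1,e_2,-2e_1-3e_2)$. Apart from $e_1$ and $e_2$, all lattice points of $Q$ have nonpositive coordinates. So if we round the two slopes of $\ell_+$ down and those of $\ell_-$ up, all vertices of $\Delta$ remain between the two graphs. Hence we may take $\ell_\pm$ integral. The interior lattice points of $2Q$ are the seven lattice points of $Q$. Counting over each of them and using Lemma \ref{refl} for the new $z$, we get
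\[
|(2\Delta)^\circ\cap N|\le\sum_{q\in Q\cap\Z^2}\bigl(G(1+z(q))-1\bigr)=G(s+b+2)-7\le23g+16 .
\]

\smallskip
\emph{Case 2: the interior lattice points of $Q$ span a line.} Choose coordinates $(x,y)$ such that this line is $y=0$ and $e_1\in Q^\circ$. Then $|y|\le1$ on $Q$. Indeed, for a vertex $q$ with $|y(q)|\ge2$, the triangle $\conv(0,e_1,q)$ would contain an interior lattice point of $Q$ off the line. So Lemma \ref{width} applies, and $v(\Delta)\le16\int h(x,0)\,dx$.

The endpoints of $Q\cap\{y=0\}$ are half-integral, and $2q\notin Q$ for nonzero interior lattice points $q$. So this segment is $[-a,\frac32]$ with $a\in\{\frac12,1,\frac32\}$. Let $\ell\ge h(\cdot,0)$ be affine on the segment, with equality at $1$. From $\ell(1)\le1$ and $\ell(\frac32)\ge0$, we get $\ell(x)\le3-2x$ for $x\le1$. If $a\le1$, evaluation at the midpoint gives $\int\ell\le(a+\frac32)^2\le\frac{25}4$. If $a=\frac32$, the same argument at $-1$ gives $h(x,0)\le3-2|x|$ for $|x|\le1$. Elsewhere $h(x,0)\le1$, so the integral is at most $5$. In both cases $v(\Delta)\le100$, and Lemma \ref{avg}(c) applies.

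\smallskip
\emph{Case 3: the interior lattice points of $Q$ span the plane.} For a close facet, $n_\theta-1$ is a primitive linear form $u_\theta$ on $\Z^2$. Suppose first that some lattice point of $Q$ satisfies $u_\theta>0$ for all close $\theta$. Applying \eqref{vol} at a point of $\Delta$ above it, we get $B\le v(\Delta)-B$. Put all the weight on the second point of $I$. Then $m_\theta\ge2$ and $k_\theta=1/m_\theta$ for every facet that is not close. Hence
\begin{align*}
A&\le\nsum v(\theta)(m_\theta+1)\le2\nsum v(\theta)(m_\theta-k_\theta)<24G,\\
W&\le\nsum v(\theta)\bigl(\tfrac32m_\theta-\tfrac12\bigr),\qquad\text{where }\ \tfrac32m_\theta-\tfrac12\le\tfrac53(m_\theta-k_\theta).
\end{align*}
If no facet is close, Lemma \ref{avg}(a) gives $W<12G$ directly. Otherwise, Lemma \ref{avg}(b) for a close facet $\theta_0$ yields
\[
20G-W>\nsum l_\theta\bigl(\tfrac16m_\theta+\tfrac12\bigr)+\tfrac53\sum_{\theta\text{ close}}l_\theta\ge3\cdot\tfrac56>1 .
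\]

Now suppose that there is no such lattice point. Let $\sigma\subsetneq\R^2$ be the cone on which all $u_\theta$ are nonnegative. Its interior contains no lattice point of $Q$, and its boundary contains all interior lattice points of $Q$. As these span the plane, $\sigma$ is generated by two independent primitive vectors $e_1,e_2\in Q^\circ$. The triangle $\conv(0,e_1,e_2)$ has no further lattice points, so $e_1,e_2$ is a basis. The coordinates $x,y$ are among the $u_\theta$, hence $x,y\ge-1$ on $Q$.

We have $2e_1,2e_2\notin Q$. So every lattice point of $Q$ satisfies $x+y\le1$, except possibly $(3,-1)$ and $(-1,3)$. One of these two lies in $Q$, because $e_1\in Q^\circ$. They do not both lie in $Q$, because $(1,1)\notin Q$. Say $q_1:=(3,-1)\in Q$. Since $e_2\in Q^\circ$, also $q_2:=(-1,2)\in Q$. With $q_3:=(-1,-1)$, we get $Q\subseteq\conv(q_1,q_2,q_3)$, a triangle of area $6$.

Let $\ell\ge h$ be affine with $\ell(e_1)=h(e_1)\le1$. Then $\ell(0)>2$ and $\ell(q_1),\ell(q_2)\ge0$, and
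\[
5\ell(e_1)=2\ell(0)+2\ell(q_1)+\ell(q_2),\qquad6\ell(e_1)=3\ell(q_1)+2\ell(q_2)+\ell(q_3).
\]
Thus $h$ is bounded by the affine function with values $1,1,6$ at $q_1,q_2,q_3$. We obtain $v(\Delta)\le6\cdot6\cdot\frac83=96$, and Lemma \ref{avg}(c) applies.
\end{proof}

\begin{lem}\label{refl}
Let $Q$ be a reflexive polygon, and let $z$ be an affine function with $z\ge0$ on $Q$ and $z(0)=1$. Put $b:=|\partial Q\cap\Z^2|$ and $s:=\sum_{q\in\partial Q\cap\Z^2}z(q)$. Then $s\le15$ and $s+b\le21$. Moreover, $s+b\le20$ unless $Q$ is isomorphic to $\conv(e_1,e_2,-2e_1-3e_2)$.
\end{lem}

\begin{proof}
We have $z=1+u$ with $u\in Q^*$. Since $s$ is affine in $u$, we may assume that $u$ is a vertex of $Q^*$.

If $-u$ is also a vertex, then $0\le z\le2$ on $Q$, and the chord $z=1$ has length at most $2$. So the lines $z=0$ and $z=2$ together contain at most six lattice points of $Q$, and at least two of them lie on $z=0$. Hence $b\le8$ and $s\le10$.

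Otherwise, the ray through $-u$ meets the relative interior of an edge $[u',u'']$ of $Q^*$. The dual of $\conv(u,u',u'')$ is then a reflexive triangle $Q'\supseteq Q$, and $z$ vanishes on an edge $e$ of $Q'$. The corresponding numbers for $Q'$ satisfy $s\le s'=b'(b'-v(e))/(2v(e))$ and $b\le b'$, with $b<b'$ if $Q\ne Q'$. The five reflexive triangles (see \cite{PRV00}) have the edge lengths
\[
(1,1,1),\quad(1,1,2),\quad(1,2,3),\quad(2,2,4),\quad(3,3,3).
\]
So $(s',b')$ is at most $(3,3)$, $(6,4)$, $(15,6)$, $(12,8)$, $(9,9)$, respectively. The third triangle is the one in the statement.
\end{proof}

\end{document}
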